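\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dreg}{\delta^{\rm reg}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Approximate decompositions beyond bounded degree and separability]{Approximate decompositions of dense regular graphs beyond bounded degree and separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Condon, Kim, K\"uhn and Osthus found the degree condition under which an almost regular $n$-vertex graph $G$ has an approximate decomposition into any family of $k$-chromatic separable graphs of bounded degree. They asked whether the bound on the degrees can be relaxed and whether separability can be dropped. We answer both questions.

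First, under the same condition on $G$, we extend their theorem to a class of arrangeable graphs whose degrees may be as large as $cn/\log n$. In particular, if $G$ has degree $(1/2+o(1))n$, then it has an approximate decomposition into any family of trees of maximum degree at most $c\sqrt{n/\log n}$. We show that this is false for maximum degree $2\sqrt n$, although a single spanning tree of maximum degree $cn/\log n$ can always be embedded.

Second, if $G$ has degree at least $(1-c/D)n$, where $c>0$ is an absolute constant, then $G$ has an approximate decomposition into any family of $D$-degenerate graphs of bounded degree, separable or not. This is optimal up to the value of $c$.
\end{abstract}

\maketitle

\section{Introduction}

A collection $\cH$ of graphs \emph{packs} into $G$ if $G$ contains pairwise edge-disjoint copies of its members. If $e(\cH):=\sum_{H\in\cH}e(H)$ is close to $e(G)$, such a packing is called an approximate decomposition. We look for approximate decompositions into sparse spanning graphs when nothing is known about $G$ except its degrees. Call an $n$-vertex graph \emph{$(\delta,\xi)$-almost regular} if all its degrees are $(\delta\pm\xi)n$. Throughout, `$k$-chromatic' means properly $k$-colourable.

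\subsection{Previous results: embedding one spanning subgraph}
By the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}, minimum degree $(1-1/k+o(1))n$ forces every $k$-chromatic $n$-vertex graph of bounded degree and bandwidth $o(n)$. B\"ottcher, Taraz and W\"urfl~\cite{BTW} extended this to arrangeable graphs of maximum degree at most $\sqrt n/\log n$. Here, following Chen and Schelp~\cite{CS}, a graph is \emph{$a$-arrangeable} if it has a vertex ordering such that, for every $x$, the neighbours of $x$ which come after $x$ have altogether at most $a$ neighbours among the vertices up to and including $x$. Forests are $1$-arrangeable, graphs of maximum degree $\Delta$ are $\Delta^2$-arrangeable, and $K_t$-minor-free graphs are $t^8$-arrangeable~\cite{RT}. For trees, Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSStrees} showed that minimum degree $(1/2+o(1))n$ suffices up to maximum degree $cn/\log n$.

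Without any bandwidth condition, minimum degree greater than $(1-1/(2\Delta))n$ forces every $n$-vertex graph of maximum degree $\Delta$, by a theorem of Sauer and Spencer~\cite{SS}. See~\cite{BKN} for degenerate graphs, \cite{ABSS} for bipartite graphs, and the recent preprint of Lin and Yang~\cite{LY} for the optimal bound when $\Delta$ is fixed.

\subsection{Previous results: approximate decompositions}
Dense quasirandom host graphs are well understood. Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT} (see also~\cite{EJ}) decomposed them approximately into arbitrary graphs of bounded degree. Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} did so for graphs of bounded degeneracy and maximum degree $cn/\log n$. A degree condition implies the quasirandomness needed in these results only if the density of $G$ tends to $1$ as the uncovered proportion of edges tends to $0$.

For hosts of fixed density, let $\dreg_k$ be the infimum of those $\delta$ for which every regular $n$-vertex graph of degree at least $\delta n$ has edge-disjoint copies of $K_k$ covering all but an $o(1)$ proportion of its edges. We have $\dreg_2=0$, and for $k\ge3$
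\begin{equation}\label{eq:dk}
1-1/(k+1)\le\dreg_k\le 1-1/(100k).
\end{equation}
The lower bound is in~\cite[Section 3]{CKKO}, and the upper bound follows from~\cite{M} and~\cite{HR}. The recent proof of Nash-Williams' conjecture by Delcourt and Postle~\cite{DP} gives $\dreg_3=3/4$. Our starting point is the following theorem. In it, $H$ is \emph{$\eta$-separable} if deleting at most $\eta n$ vertices leaves components of order at most $\eta n$. It is \emph{$(k,\eta)$-chromatic} if it has a proper $(k+1)$-colouring in which one colour appears on at most an $\eta$ proportion of the non-isolated vertices.

\begin{theorem}[Condon, Kim, K\"uhn and Osthus~\cite{CKKO}]\label{thm:CKKO}
Given $\Delta,k\ge2$, $0<\nu<1$ and $\max\{1/2,\dreg_k\}<\delta\le1$, there are $\xi,\eta>0$ such that the following holds for large $n$. If $G$ is a $(\delta,\xi)$-almost regular $n$-vertex graph, then every collection $\cH$ of $(k,\eta)$-chromatic $\eta$-separable $n$-vertex graphs of maximum degree at most $\Delta$ with $e(\cH)\le(1-\nu)e(G)$ packs into $G$.
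\end{theorem}

The authors of~\cite{CKKO} asked whether the maximum degree condition can be relaxed, for instance for trees. They also asked whether separability can be omitted, possibly at the price of a larger $\delta$. Kim, Kim and Liu~\cite{KKL} later treated sparser hosts without large bipartite holes, again for trees of bounded degree. We know of no earlier answer to either question.

\subsection{Main results: large degrees and non-separable graphs}
Write $N^t(S)$ for the set of vertices of $H$ at distance at most $t$ from $S$. When degrees are unbounded, we ask that a small neighbourhood of the separator be small, and not only the separator itself.

\begin{definition}\label{def:tame}
An $n$-vertex graph $H$ is \emph{$(a,k,\eta)$-tame} if the following hold.
\begin{enumerate}
\item[(i)] $H$ is $a$-arrangeable, and $|N^2(\{x\})|\le\eta n/\log n$ for every vertex $x$.
\item[(ii)] There are $S\subseteq V(H)$ and a proper colouring $\chi:V(H)\to\{0,\dots,k\}$, with $S_0:=\chi^{-1}(0)$, such that every component of $H-S$ has at most $\eta n$ vertices and
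\[|N^\ell(S)|\le\eta n,\qquad N^\ell(S)\cap S_0=\emptyset,\qquad |N^1(S_0)|\le\eta\,e(H).\]
Here $\ell=\binom{k+1}2$. If $k=2$ and $N^1(S)\setminus S$ is independent, then $\ell=2$ is also allowed.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Given $a\ge1$, $k\ge2$, $0<\nu<1$ and $\max\{1/2,\dreg_k\}<\delta\le1$, there are $\xi,\eta>0$ such that the following holds for large $n$. If $G$ is a $(\delta,\xi)$-almost regular $n$-vertex graph, then every collection $\cH$ of $(a,k,\eta)$-tame $n$-vertex graphs with $e(\cH)\le(1-\nu)e(G)$ packs into $G$.
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:CKKO} (see Section~\ref{sec:cons}), so its condition on $\delta$ is optimal for the reasons given in~\cite{CKKO}. It also has the following consequences.

\begin{corollary}\label{cor}
Given $a,t\ge1$ and $k,\nu,\delta$ as above, there are $\xi,c>0$ such that the following holds for large $n$. Let $G$ be a $(\delta,\xi)$-almost regular $n$-vertex graph. Let $\cH$ be a collection of $k$-chromatic graphs on at most $n$ vertices with $e(\cH)\le(1-\nu)e(G)$, each of which is
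\begin{enumerate}
\item[(i)] a forest of maximum degree at most $c\sqrt{n/\log n}$, or
\item[(ii)] a $K_t$-minor-free graph of maximum degree at most $cn^{1/(k(k+1))}$, or
\item[(iii)] an $a$-arrangeable graph of bandwidth at most $cn/\log n$.
\end{enumerate}
Then $\cH$ packs into $G$.
\end{corollary}

Thus for forests any $\delta>1/2$ will do. Part (ii) covers planar graphs of maximum degree $cn^{1/20}$ when $\delta>\dreg_4$, and outerplanar graphs of maximum degree $cn^{1/12}$ when $\delta>3/4$. In (iii) the order $n/\log n$ is optimal for every $\delta<1$. Indeed, as observed in~\cite{KSStrees}, a random graph of density $\delta$ typically has no spanning forest of $o(\log n)$ stars.

In view of~\cite{KSStrees} and~\cite{ABHP}, one might expect (i) to hold up to degree $cn/\log n$ as well. In fact the exponent $1/2$ is optimal.

\begin{proposition}\label{prop}
For every $\alpha>0$ there is $\delta>1/2$ such that the following holds for large $n$. There are an $n$-vertex graph $G$ with all degrees $\delta n\pm O(1)$ and an $n$-vertex tree $T$ with $\Delta(T)\le2\sqrt n$ such that $G$ contains at most $\alpha n$ edge-disjoint copies of $T$.
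\end{proposition}

Our second theorem makes no separability assumption, so it applies for example to expanders.

\begin{theorem}\label{thm:nonsep}
There is an absolute constant $c>0$ with the following property. Given $D,\Delta\ge1$, $0<\nu<1$ and $1-c/D\le\delta\le1$, there is $\xi>0$ such that the following holds for large $n$. If $G$ is a $(\delta,\xi)$-almost regular $n$-vertex graph, then every collection $\cH$ of $D$-degenerate $n$-vertex graphs of maximum degree at most $\Delta$ with $e(\cH)\le(1-\nu)e(G)$ packs into $G$.
\end{theorem}

The bound on $\delta$ depends on neither $\nu$ nor $\Delta$. Since $K_{D+1}$ is $D$-degenerate, \eqref{eq:dk} shows that it is optimal up to the value of $c$. The case $D=\Delta$ is a version of the Sauer--Spencer theorem for approximate decompositions.

Some questions remain. We do not know whether the logarithm in Corollary~\ref{cor}(i) is needed, what the best exponent in (ii) is, or whether $\delta>\max\{1/2,\dreg_{\Delta+1}\}$ suffices for all graphs of maximum degree $\Delta$.

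\section{Outline of the argument}

The proof in~\cite{CKKO} splits $G$ into structured pieces and applies the blow-up lemma of~\cite{KKOT} to each. We use neither that lemma nor Theorem~\ref{thm:CKKO}. Instead we reduce the packing problem to a weighted problem about a single graph $H$.

Suppose that the graph $G'$ of unused edges resembles a random subgraph of $G$. Our main lemma says that, for any nonnegative weights on $E(G')$, there is a copy of $H$ whose average edge weight is at most slightly above that of $G'$. By the minimax theorem there is then a random copy of $H$ which uses no edge much more often than the average. We delete this copy together with a few further edges, as is usual in nibble arguments, so that all edges are deleted with exactly the same probability. The rescaled adjacency matrix of $G'$ is now a martingale, and its concentration lets us continue with the next graph. The graphs in~\cite{ABHP} are also embedded one at a time, with the leftover controlled by martingales. The difference here is that we never have to compute the edge probabilities of an embedding algorithm.

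To prove the main lemma, we apply the regularity lemma to the weights and keep only the cheapest edges of each pair. We then need a cheap and balanced homomorphism from $H$ to the reduced graph $R$. For tame graphs we send the components of $H-S$ to random cliques of $R$ and join them to $S$ by walks of cliques, following~\cite{CKKO}. For non-separable graphs we use a random greedy homomorphism and tune its parameters by Brouwer's fixed point theorem. Lin and Yang~\cite{LY} use Brouwer's theorem to balance the vertex classes of a random greedy homomorphism. We must also control the distribution of every edge, and we do this with a correlation estimate of Dobrushin type.

The homomorphism is turned into an embedding by a random greedy algorithm followed by a matching argument. This scheme comes from the blow-up lemma~\cite{KSSblow} and its version for arrangeable graphs~\cite{BKTW}. As in~\cite{CKKO}, exceptional vertices of $G$ receive vertices of $H$ whose degree is at most about the average.

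Section~\ref{sec:prelim} collects tools, Section~\ref{sec:hom} constructs the homomorphisms, and Section~\ref{sec:emb} proves the main lemma. The results stated above are derived in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and constants}
Let $c_0>0$ be a sufficiently small absolute constant. We prove Theorem~\ref{thm:nonsep} with $c=c_0/2$. We treat two settings in parallel.
\begin{enumerate}
\item[(I)] $\delta\ge\max\{1/2,\dreg_k\}+2\sigma$ with $\sigma>0$, and $H$ is $(a,k,\eta)$-tame.
\item[(II)] $\delta\ge1-c_0/(2D)$, and $H$ is $D$-degenerate with $\Delta(H)\le\Delta$. Here we put $k:=2D+1$, $a:=\Delta^2$ and $\sigma:=1/(4k)$.
\end{enumerate}
Further constants are chosen from right to left so that
\[1/n\ll\eta\ll\zeta\ll1/M\ll\eps\ll\theta\ll\beta\ll d,\xi\ll\rho\ll\lambda\ll\nu,\sigma,1/k,1/a.\]
Unless stated otherwise, constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\nu,\sigma,k,a$.

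In both settings $\delta\ge1-1/k+2\sigma$ (in (I) by~\eqref{eq:dk}), and $H$ satisfies Definition~\ref{def:tame}(i). In an ordering which shows that $H$ is $a$-arrangeable, each vertex has at most $a$ earlier neighbours. So $H$ is $a$-degenerate, and its average degree $\bar d:=2e(H)/n$ is at most $2a$. In Sections~\ref{sec:hom} and~\ref{sec:emb}, $H$ is an $n$-vertex graph as in (I) or (II) with $e(H)\ge n/4$.

An \emph{ordered clique} is a sequence $Q=(Q(1),\dots,Q(k))$ of $k$ pairwise adjacent vertices. A measure on ordered cliques is \emph{symmetric} if it is invariant under permuting the coordinates. Given an ordering of $V(H)$, we write $N^-(x)$ and $N^+(x)$ for the sets of earlier and later neighbours of $x$.

\subsection{Tools}
We use Szemer\'edi's regularity lemma in its standard form for a bounded number of graphs on a common vertex set (see~\cite{KS}), and the following two results. The first is quoted in the form given in~\cite[Section 3]{CKKO}.

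\begin{theorem}[\cite{CKO}]\label{thm:factor}
Let $1/N\ll\gamma\ll1$. If $F$ is an $N$-vertex graph with $\delta(F)\ge(1/2+\gamma)N$ and $\Delta(F)\le\delta(F)+\gamma^2N$, then $F$ has a spanning $s$-regular subgraph for each even $s\le\delta(F)-\gamma N$.
\end{theorem}

\begin{theorem}[Matrix Freedman inequality~\cite{Tropp}]\label{thm:freedman}
Let $Y_0,\dots,Y_t$ be a martingale of real symmetric $N\times N$ matrices. Suppose that its differences $X_i$ always satisfy $\|X_i\|\le b$ and $\sum_i\|\E[X_i^2\mid\text{past}]\|\le V$ in the operator norm. Then for $s>0$,
\[\mathbb P\big[\max_i\|Y_i-Y_0\|\ge s\big]\le2N\exp\big(-s^2/(2V+2bs/3)\big).\]
\end{theorem}

The next lemma finds cheap cliques greedily.

\begin{lemma}\label{lem:greedy}
Let $R$ be a graph, let $t\in\mathbb N$, and let $\alpha$ be a probability measure on $V(R)$ with $\alpha(V(R)\setminus N_R(i))\le1/t$ for all $i$.
\begin{enumerate}
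\item[(i)] Let $g:V(R)\to[0,\infty)$ and $0<\gamma<1/t$. There are $0\le b_1\le\dots\le b_t$ with $(1/t-\gamma)\sum_sb_s\le\sum_j\alpha(j)g(j)$ such that, for each $s\in[t]$ and any $s-1$ vertices, the set of their common neighbours $j$ with $g(j)\le b_s$ has measure at least $\gamma$.
\item[(ii)] $\alpha$ is a convex combination of uniform measures on cliques of order $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g^*(x):=\min\{b:\alpha(g\le b)\ge x\}$ for $0<x\le1$, and put $b_s:=g^*((s-1)/t+\gamma)$. Then $\sum_j\alpha(j)g(j)=\int_0^1g^*$, and $g^*\ge b_s$ on $[(s-1)/t+\gamma,s/t]$. Any $s-1$ vertices exclude measure at most $(s-1)/t$. This proves (i).

Letting $\gamma\to0$, we find for each $g\ge0$ a clique of order $t$ on which the average of $g$ is at most $\sum_j\alpha(j)g(j)$. By adding a constant, the same holds for every real $g$. So no hyperplane separates $\alpha$ from the convex hull in (ii).
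\end{proof}

\section{Constructing a cheap homomorphism into the reduced graph}\label{sec:hom}

In this section $R$ is a graph on $[r]$ with $1/\eps\le r\le M$, and $(W_{ij})$, $(c_{ij})$ are symmetric $r\times r$ matrices with the following properties.
\begin{enumerate}
\item[(R1)] $W_{ij}\in[\rho,1]$ if $ij\in E(R)$, and $W_{ij}=0$ otherwise. Every row of $W$ has sum $(\delta\pm2\rho)r$.
\item[(R2)] $0\le c_{ij}\le2\eps^{-5}$ for all $i,j$.
\item[(R3)] There are an ordered clique $Q_0$ and a set $J\subseteq[r]$ with $|J|\le\eps^{-1/6}$ such that any $k-1$ vertices of $Q_0$, together with any $j\in[r]$, have a common neighbour in $J$.
\end{enumerate}
By (R1), any set of at most $k$ vertices has at least $\sigma r$ common neighbours. We think of $c_{ij}$ as a cost, and put
\[\bar c:=\frac1{\delta r^2}\sum_{i,j\in[r]}W_{ij}c_{ij}.\]
Given a homomorphism $f:H\to R$, let $X_i:=f^{-1}(i)$. A vertex $y$ has \emph{type} $Q$ if $f(y)=Q(k)$, all neighbours of $y$ lie in $X_{Q(1)}\cup\dots\cup X_{Q(k-1)}$, and $|N_H(y)\cap X_{Q(s)}|$ is non-increasing in $s\in[k-1]$.

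\begin{lemma}\label{lem:hom}
There is a homomorphism $f:H\to R$ with the following properties.
\begin{enumerate}
\item[(F1)] $|X_i|=(1\pm\eps)n/r$ for all $i\in[r]$.
\item[(F2)] $|f(N_H(x))|\le\eps^{-1/5}$ for all $x\in V(H)$.
\item[(F3)] There are disjoint sets $B_Q\subseteq V(H)$, one for each ordered clique $Q$ of $R$, whose union $B$ is independent. We have $|B_Q|\ge\beta n/r^k$, and each $y\in B_Q$ has type $Q$ and degree at most $(1+\lambda)\bar d$.
\item[(F4)] $\sum_{xy\in E(H)}c_{f(x)f(y)}\le(1+\lambda)\bar c\,e(H)+\lambda n$.
\end{enumerate}
\end{lemma}

It suffices to find a random homomorphism which satisfies (F1)--(F3) with probability at least $1-\eps$ and has
\begin{equation}\label{eq:cost}
\E\sum_{xy\in E(H)}c_{f(x)f(y)}\le(1+\lambda/2)\bar c\,e(H)+\lambda n/2.
\end{equation}
Indeed, conditioning on (F1)--(F3) multiplies this expectation by at most $1/(1-\eps)$.

At least $\lambda n/2$ vertices of $H$ have degree at most $(1+\lambda)\bar d$. Their degrees are at most $2a$, and at most $2D=k-1$ in setting (II). So we can fix an independent set $I$ of at least $\lambda^2n$ such vertices, all of the same degree. The set $B$ will lie in $I$.

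\subsection{Tame graphs}

\begin{proof}[Proof of Lemma~\ref{lem:hom} in setting {\rm(I)}]\

\step{Step 1. A random clique.}
We construct a symmetric probability measure $\mu$ on the ordered cliques of $R$ such that each coordinate is uniform on $[r]$ and
\begin{equation}\label{eq:mu}
\mu(Q)\ge\rho^2r^{-k}\ \text{ for all }Q,\qquad\sum_Q\mu(Q)c_{Q(1)Q(2)}\le(1+O(\sqrt\rho))\bar c.
\end{equation}
Call the last sum the cost of $\mu$.

Replace each $i\in[r]$ by a class of $N$ vertices, where $N\to\infty$. Join vertices of classes $i$ and $j$ independently with probability $W_{ij}$. With high probability all degrees are $(\delta\pm3\rho)rN$ and the pairs of classes have densities $W_{ij}+o(1)$. Theorem~\ref{thm:factor} gives a regular spanning subgraph of degree at least $(\delta-3\sqrt\rho)rN$. As $\delta-3\sqrt\rho>\dreg_k$, all but $o(N^2)$ edges of this subgraph can be covered by edge-disjoint copies of $K_k$. Pick one of these copies uniformly, order it randomly and record its classes. Along a subsequence, the resulting distributions converge to a symmetric probability measure $\mu_0$. Its coordinates are uniform because the subgraph is regular. Also $\mu_0(Q(1)=i,Q(2)=j)\le W_{ij}/((\delta-3\sqrt\rho)r^2)$, so its cost is at most $(1+O(\sqrt\rho))\bar c$.

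Let $\mu_1$ give mass $\rho^2r^{-k}$ to every ordered clique. Its cost is at most $\rho\bar c$, since $W_{ij}\ge\rho$ on $E(R)$.

It remains to correct the marginals. Put $\bar c_i:=\sum_jW_{ij}c_{ij}/r$, and let $R^-$ consist of the edges $ij$ of $R$ with $c_{ij}\le2(\bar c_i+\bar c_j)/\sigma$. The deleted edges at $i$ have total $W$-weight at most $\sigma r/2$. Hence $\delta(R^-)\ge(1-1/k+\sigma)r$. The numbers $\rho/r-\mu_1(Q(1)=i)$ lie between $(1-\rho)\rho/r$ and $\rho/r$. By Lemma~\ref{lem:greedy}(ii), applied after normalising, they are the coordinate marginals of a symmetric measure $\mu_2$ on the ordered cliques of $R^-$. Its cost is at most $(4/\sigma)(\rho/r)\sum_i\bar c_i=O(\rho)\bar c$. Now $\mu:=(1-\rho)\mu_0+\mu_1+\mu_2$ is as required.

\step{Step 2. Walks of cliques.}
Let $\ell=\binom{k+1}2$. For every ordered clique $Q$ there are ordered cliques $Q_0,Q_1,\dots,Q_\ell=Q$ such that consecutive ones differ in at most one coordinate. To see this, start from $Q_0$ and do the following for $h=k,k-1,\dots,1$. For $s=1,\dots,h-1$ in turn, replace coordinate $s$ by a common neighbour of $Q(h)$ and the other $k-1$ current coordinates. Then replace coordinate $h$ by $Q(h)$. By (R3) we may take the new vertex of $Q_1$ in $J$. Fix such a walk for every $Q$.

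\step{Step 3. The homomorphism.}
Take $S,\chi,S_0,\ell$ from Definition~\ref{def:tame}. For each component $P$ of $H-S$, choose $Q^P$ independently according to $\mu$. Put $f(x):=Q_0(\chi(x))$ for $x\in S$. Send $P\cap S_0$ to a fixed common neighbour of the vertices of $Q^P$. Now let $x\in P\setminus S_0$ have distance $t\in\mathbb N\cup\{\infty\}$ from $S$.
\begin{itemize}
\item If $t\ge\ell$, put $f(x):=Q^P(\chi(x))$.
\item If $t<\ell=\binom{k+1}2$, put $f(x):=Q_t(\chi(x))$, using the walk to $Q^P$.
\item If $t=1$ and $k=\ell=2$, let $f(x)\in J$ be a common neighbour of $Q_0(3-\chi(x))$ and $Q^P(3-\chi(x))$, depending only on these two vertices.
\end{itemize}
The ends of an edge have different colours, and their distances from $S$ differ by at most one. Since only one coordinate changes in each step of a walk, an edge avoiding $S_0$ is mapped into a single clique of the walk. In the case $\ell=2$ we use instead that $N^1(S)\setminus S$ is independent. The neighbours of $P\cap S_0$ have distance at least $\ell$ from $S$, so they are mapped into $Q^P$. Thus $f$ is a homomorphism.

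The neighbours of a vertex of $S$ are mapped into $Q_0\cup J$, and those of any other vertex to $O(1)$ vertices. So (F2) holds. Only $O(\eta n)$ edges lie inside $N^\ell(S)$ or inside $N^1(S_0)$. Every other edge is mapped to two distinct coordinates of some $Q^P$. So \eqref{eq:mu} and (R2) give~\eqref{eq:cost}.

Consider $y\in I\setminus(N^\ell(S)\cup N^1(S_0))$, say $y\in P$. List the colours in $[k]\setminus\{\chi(y)\}$ by decreasing frequency in $N_H(y)$, and put $\chi(y)$ last. Reordering $Q^P$ accordingly gives a clique $Q$ with law $\mu$ such that $y$ has type $Q$. We put $y$ into $B_Q$. Then $\E|B_Q|\ge2\beta n/r^k$ by~\eqref{eq:mu}. Also $\E|X_i|=n/r\pm O(\eta n)$. Each of these counts has variance at most $\sum_P|P|^2\le\eta n^2$. By Chebyshev's inequality, (F1) and (F3) hold with probability at least $1-\eps$.
\end{proof}

\subsection{Degenerate graphs of bounded degree}
In this subsection all implied constants are absolute, and in particular independent of $c_0$. We call elements of $[r]$ \emph{labels} and write $\E_v$ for the uniform average over $v\in[r]$. The \emph{line averages} of a function on $[r]^2$ are its averages over single rows and single columns. Put $b:=c_0/D$ and $W(u,v):=W_{uv}$. By (R1), the line averages of $1-W$ are at most $b$.

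\begin{proof}[Proof of Lemma~\ref{lem:hom} in setting {\rm(II)}]
Order $V(H)$ so that $|N^-(y)|\le D$ for all $y$.

\step{Step 1. A family of random homomorphisms.}
The parameters are a function $h_y:[r]\to[1/2,2]$ for each vertex $y$, and a function $g_{xy}:[r]^2\to[1/2,3/2]$ for each $y$ and each $x\in N^-(y)$. We require the line averages of $|g_{xy}-1|$ to be at most $b$. The parameters form a compact convex set $\mathcal K$. Put
\[\kappa_{xy}:=(1-W)+|g_{xy}-1|+b.\]
Then $b\le\kappa_{xy}\le2$, and the line averages of $\kappa_{xy}$ are at most $3b$. For $A\subseteq N^-(y)$, define
\[\psi_y^A(v):=\prod_{x\in A}W(f(x),v)\cdot\min\Big\{2,\prod_{x\in A}g_{xy}(f(x),v)\Big\},\qquad
Z_y^A:=\E_v\,h_y(v)\psi_y^A(v),\]
and $q_y^A:=h_y\psi_y^A/Z_y^A$. We omit $A$ when $A=N^-(y)$. Choose the labels in order, taking $f(y)=v$ with conditional probability $q_y(v)/r$.

Removing $x$ from $A$ changes $\psi_y^A(v)$ by at most $4\kappa_{xy}(f(x),v)$, and so changes $Z_y^A$ by $O(b)$. Hence, whatever the earlier labels are,
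\begin{equation}\label{eq:basic}
\psi_y^A(v)=1+O\Big(\sum_{x\in A}\kappa_{xy}(f(x),v)\Big),\qquad Z_y^A=\E_th_y(t)+O(c_0),\qquad q_y^A=O(1).
\end{equation}
In particular the process is well defined, and it yields a homomorphism to $R$. As $\kappa_{xy}\ge b$, we also see that
\begin{equation}\label{eq:lip}
\text{changing $f(x)$ from $s$ to $s'$, where $x\in A$, changes $q_y^A(v)$ by }O(\kappa_{xy}(s,v)+\kappa_{xy}(s',v)).
\end{equation}
By~\eqref{eq:basic}, the labels of any one or two vertices have density $O(1)$ with respect to the uniform measure. Using~\eqref{eq:basic} again,
\begin{equation}\label{eq:marg}
\E\,q_y^A(v)=(1+O(c_0))\,h_y(v)/\E_th_y(t).
\end{equation}
Write $m_y(v):=r\,\mathbb P[f(y)=v]=\E\,q_y(v)$ and $m_{xy}(u,v):=r^2\,\mathbb P[f(x)=u,f(y)=v]$.

\step{Step 2. A covariance bound.}
Let $\Phi$ be a real function on $[r]^{V(H)}$. A \emph{gauge} for $\Phi$ is a family of functions $\tau_x:[r]\to[0,\infty)$ such that changing the label of $x$ from $s$ to $s'$ always changes $\Phi$ by at most $\tau_x(s)+\tau_x(s')$. With $C$ a large absolute constant, define by backward recursion
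\begin{equation}\label{eq:rec}
\hat\tau_x(s):=\tau_x(s)+C\sum_{y\in N^+(x)}\E_t\,\kappa_{xy}(s,t)\hat\tau_y(t).
\end{equation}
We claim that if $\Phi$ and $\Phi'$ have gauges $\tau$ and $\tau'$, then
\begin{equation}\label{eq:cov}
|\mathrm{Cov}(\Phi(f),\Phi'(f))|=O\Big(\sum_{z\in V(H)}\big(\E_s[\hat\tau_z(s)\hat\tau'_z(s)]+\E_s\hat\tau_z(s)\cdot\E_s\hat\tau'_z(s)\big)\Big).
\end{equation}
Let $\Phi_y$ be the function of the labels up to $y$ obtained by running the rest of the process and averaging $\Phi$. We show by backward induction that $\Phi_y$ has the gauge given by the right side of~\eqref{eq:rec}, with the sum restricted to vertices after $y$. In particular its gauge at $y$ is $\hat\tau_y$.

The function preceding $\Phi_y$ is $\E_t\,q_y(t)\Phi_y(\cdot,t)$. Changing the label of $x$ from $s$ to $s'$ changes $\Phi_y$ by an amount covered by the induction hypothesis. If $x\in N^-(y)$, it also changes $q_y$ to another probability density $\tilde q_y$. Let $t_0$ minimise $\hat\tau_y$. This second change contributes
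\[\big|\E_t(q_y(t)-\tilde q_y(t))(\Phi_y(\cdot,t)-\Phi_y(\cdot,t_0))\big|\le2\,\E_t|q_y(t)-\tilde q_y(t)|\,\hat\tau_y(t),\]
and \eqref{eq:lip} completes the induction.

The covariance in~\eqref{eq:cov} is the sum over $z$ of the expected covariance of $\Phi_z$ and $\Phi'_z$ given the labels before $z$. This conditional covariance equals $\frac12\E[(\Phi_z(\cdot,s)-\Phi_z(\cdot,s'))(\Phi'_z(\cdot,s)-\Phi'_z(\cdot,s'))]$, where $s,s'$ are independent with density $q_z=O(1)$. This proves~\eqref{eq:cov}.

\step{Step 3. The distribution of an edge.}
Fix $y$, a vertex $x\in N^-(y)$ and labels $u,v$. Let $A:=N^-(y)\setminus\{x\}$. Abbreviate $g_{xy},\kappa_{xy},h_y,\psi_y,Z_y$ to $g,\kappa,h,\psi,Z$, and $\psi_y^A,Z_y^A,q_y^A$ to $\psi',Z',q'$. Put
\[\Phi:=r\,\one[f(x)=u],\qquad\kappa^*(t):=\sum_{z\in A}\kappa_{zy}(f(z),t),\qquad\alpha(u):=\frac{\E_t\,h(t)W(u,t)g(u,t)}{\E_th(t)}=1+O(b).\]
With $\Pi(t):=\prod_{z\in A}g_{zy}(f(z),t)$, let
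\[\Theta(t):=\frac{\min\{2,g(u,t)\Pi(t)\}}{g(u,t)\min\{2,\Pi(t)\}}.\]
Then $\Theta(t)$ lies between $1$ and $1/g(u,t)$. It equals $1$ unless $\Pi(t)>4/3$, in which case $\kappa^*(t)\ge\log(4/3)$. So $\Theta(t)=1+O(\kappa(u,t)\kappa^*(t))$.

Suppose that $f(x)=u$. Then $\psi(t)=W(u,t)g(u,t)\Theta(t)\psi'(t)$. By~\eqref{eq:basic},
\[\psi(t)-\psi'(t)=W(u,t)g(u,t)-1+O(\kappa(u,t)\kappa^*(t)).\]
Multiply by $h(t)$, average over $t$, and use $Z'=\E_th(t)+O(c_0)$. This gives
\[Z=\alpha(u)Z'+O\big(c_0b+\E_t\,\kappa(u,t)\kappa^*(t)\big).\]
Since $m_{xy}(u,v)=\E[\Phi\,q_y(v)]$, we have
\begin{equation}\label{eq:edge}
m_{xy}(u,v)=\frac{W(u,v)g(u,v)\Lambda(u,v)}{\alpha(u)},\qquad\text{where }\ \Lambda(u,v):=\E\Big[\Phi\,q'(v)\,\Theta(v)\frac{\alpha(u)Z'}Z\Big].
\end{equation}
Pairs of labels have density $O(1)$, so $\E[\Phi\,\kappa^*(t)]=O(Db)=O(c_0)$ for each $t$. The estimates for $\Theta$ and $Z$ therefore give
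\[\Lambda(u,v)=\E[\Phi\,q'(v)]+O(c_0\kappa(u,v)).\]

Now apply~\eqref{eq:cov} to $\Phi$ and $q'(v)$. The first has the gauge $r\one_{\{u\}}$ at $x$. By~\eqref{eq:lip}, the second has the gauge $C\kappa_{zy}(\cdot,v)$ at each $z\in A$. Both gauges vanish elsewhere. Expanding~\eqref{eq:rec} gives a sum over pairs of increasing paths with a common start. One path ends at $x$ and has length $i\ge0$. The other ends at $y$, has length $j\ge1$, and does not end with the edge $xy$. Thus $l:=i+j\ge2$. Counting backwards from $x$ and then from $y$, there are at most $D^iD^{j-1}$ pairs for given $i,j$, and so at most $lD^{l-1}$ for given $l$.

Each pair contributes $O(C^l)$ times the sum of two functions of $(u,v)$. The first is a composition, with respect to the uniform measure, of $l$ kernels $\kappa_{zz'}$ or their transposes. It is at most $2(3b)^{l-1}$ everywhere and has line averages at most $(3b)^l$. The second is at most $(3b)^l$ everywhere. We sum over $l\ge2$, using that $Db=c_0$ is small. With $m'(v):=\E\,q'(v)$, we conclude that
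\begin{equation}\label{eq:err}
|\Lambda(u,v)-m_x(u)m'(v)|\ \text{ is $O(c_0)$ everywhere and has line averages $O(c_0b)$.}
\end{equation}

\step{Step 4. A fixed point.}
Define new parameters by
\[h_y^{\rm new}(v):=\frac{h_y(v)}{m_y(v)\,\E_th_y(t)},\qquad g_{xy}^{\rm new}(u,v):=\frac{m_x(u)m'(v)}{\Lambda(u,v)},\]
where $m'$ and $\Lambda$ are those of the edge $xy$. By~\eqref{eq:marg}, $m_x$ and $m'$ lie between positive absolute constants. So \eqref{eq:marg} and~\eqref{eq:err} show that, for small $c_0$, this is a continuous map from $\mathcal K$ to itself. By Brouwer's theorem it has a fixed point, which we use from now on.

At the fixed point each $m_y$ is constant, so each $f(y)$ is uniform. By~\eqref{eq:edge}, $m_{xy}(u,v)=W(u,v)F(u)F'(v)$ for some positive functions $F,F'$. Let $\omega$ be the larger of $\max F/\min F$ and $\max F'/\min F'$. Uniformity of $f(x)$ gives $1/F(u)=\E_vW(u,v)F'(v)$. Each row of $W$ has average $\delta\pm2\rho$ and, once normalised, is within $O(b)$ of uniform in total variation. So the averages of $F'$ with respect to two normalised rows differ by at most $(\max F'-\min F')/4$. The same holds with $F$ and $F'$ exchanged. Hence $\omega\le(1+10\rho)(1+(\omega-1)/4)$, and so $\omega=1+O(\rho)$. As $m_{xy}$ has average $1$, it follows that $m_{xy}\le(1+O(\rho))W/\delta$. This gives~\eqref{eq:cost}.

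\step{Step 5. The remaining properties.}
Property (F2) is trivial, and $\E|X_i|=n/r$. Let $j\le k-1$ be the common degree of the vertices in $I$, and list the neighbours of each $y\in I$ in a fixed order. Fix pairwise adjacent labels $v_0,\dots,v_j$. We bound from below the probability that $y$ and its neighbours receive these labels in order.

These $j+1$ vertices have at most $kD$ other earlier neighbours. Given the past, each of those receives a common neighbour of $v_0,\dots,v_j$ with probability $1-O(kb)\ge1/2$. As long as all has gone as intended, each of the $j+1$ vertices receives its prescribed label with probability at least $(\rho/2)^D/(8r)$. So the expected number of $y\in I$ with this pattern is at least $4\beta n/r^{j+1}$.

This count and the counts $|X_i|$ have the constant gauge $\Delta+1$. By~\eqref{eq:rec}, $\hat\tau_z$ is then at most $\Delta+1$ times the total weight of the increasing paths from $z$, where a path of length $l$ has weight $(3Cb)^l$. There are at most $nD^l$ increasing paths of length $l$ in $H$, and their total weight is at most $2^{-l}n$. Hence $\sum_z\max\hat\tau_z\le2(\Delta+1)n$. For every $z$ and $l$ we also have $\max\hat\tau_z\le(\Delta+1)((\Delta+1)^l+2^{-l}n)$, which is $o(n)$ for a suitable $l$. So by~\eqref{eq:cov} all our counts have variance $o(n^2)$.

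With probability $1-o(1)$, then, (F1) holds and every pattern occurs at least $2\beta n/r^{j+1}$ times. Share the vertices with pattern $(v_0,\dots,v_j)$ equally among the at most $r^{k-j-1}$ ordered cliques $Q$ with $Q(k)=v_0$ and $Q(s)=v_s$ for $s\in[j]$. This gives (F3).
\end{proof}

\section{Embedding one graph into a weighted host graph}\label{sec:emb}

Let $G$ be a $(\delta,\xi)$-almost regular graph on an $n$-set $V$. A spanning subgraph $G'$ is a \emph{$p$-sample} of $G$ if
\begin{enumerate}
\item[(S1)] $|N_{G'}(v)\cap N_G(u)|=p|N_G(v)\cap N_G(u)|\pm\zeta n$ for all $u,v\in V$, including $u=v$, and
\item[(S2)] the adjacency matrices satisfy $\|A_{G'}-pA_G\|\le\zeta n$.
\end{enumerate}
Note that (S2) gives $e_{G'}(X,Y)=p\,e_G(X,Y)\pm\zeta n^2$ for disjoint $X,Y\subseteq V$. Given edge weights $w$, we write $w(F)$ for the total weight of a subgraph $F$, and $w(v,X)$ for the total weight of the edges from $v$ to $X$.

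\begin{lemma}\label{lem:main}
Let $G'$ be a $p$-sample of $G$ with $\nu/2\le p\le1$, and let $w:E(G')\to[0,\infty)$. Then there is an embedding $\phi$ of $H$ into $G'$ with
\[w(\phi(H))\le(1+\nu/2)\frac{e(H)}{p\,e(G)}\,w(G').\]
\end{lemma}

\begin{proof}
We may assume that $w(G')=n^2$.

\step{Step 1. The reduced graph.}
Let $L$ be the least multiple of $\lambda$ above $\eps^{-5}$. For $t\in\{\lambda,2\lambda,\dots,L\}$, let $G'_t$ consist of the edges of $G'$ of weight at most $t$. Apply the regularity lemma with parameter $\eps^5$ to all the $G'_t$ simultaneously. We obtain $r'$ clusters $V_i$ of a common size $m$, with $\eps^{-5}\le r'\le M$, which cover all but $\eps^5n$ vertices.

Call a pair of clusters \emph{poor} if it is irregular in some $G'_t$ or contains more than $\eps m^2$ edges of weight greater than $L$. At most $\eps^5n^2$ edges have such a weight, so there are at most $3\eps^4r'^2$ poor pairs. Discard the at most $6\eps^3r'$ clusters which lie in more than $\eps r'$ poor pairs. Join two remaining clusters in $R$ if their pair is not poor and has density at least $\rho$ in $G$. Let $W_{ij}$ be this density, and let $W_{ij}:=0$ for non-edges. For each remaining $i$,
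\begin{equation}\label{eq:loss}
\text{a vertex of $V_i$ has on average at most $(\rho+O(\eps))n$ neighbours in $G$ outside }\bigcup_{j\in N_R(i)}V_j.
\end{equation}
This gives (R1).

To obtain (R3), fix an ordered clique $Q_0$ and let $J$ consist of $\lfloor\eps^{-1/6}\rfloor$ independent uniformly random vertices of $R$. Any $k$ vertices have a $\sigma$ proportion of $V(R)$ as common neighbours. So the condition in (R3) fails for a given $j$, or for a given member of $J$, with probability at most $k(1-\sigma)^{\lfloor\eps^{-1/6}\rfloor-1}\le\eps^4$. Hence we can choose $J$ so that it fails for at most $\eps^3r'$ vertices, none of them in $Q_0\cup J$. Discard these clusters too. Then \eqref{eq:loss} and (R1) still hold. Rename the remaining clusters $V_1,\dots,V_r$, and let $V_0$ consist of all other vertices. Thus $|V_0|\le\eps n$.

For $ij\in E(R)$, the pair $(V_i,V_j)$ has density $pW_{ij}\pm\eps$ in $G'$ by (S2). So it has density at least $d$ in $G'_L$. Let $c_{ij}$ be the least $t$ for which it has density at least $d$ in $G'_t$, and call this density $d_{ij}$. Put $c_{ij}:=0$ for non-edges. Let $G^*$ be the union of the $\eps$-regular pairs $G'_{c_{ij}}[V_i,V_j]$ over $ij\in E(R)$. Apply Lemma~\ref{lem:hom} to obtain $f$, the sets $X_i$ and $B_Q$, and $B$.

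\step{Step 2. Costs at single vertices.}
Say that $j\in[r]$ is \emph{visible} from $v\in V$ if $|N_{G'}(v)\cap V_j|\ge\rho m$. In this case, let $N^*(v,j)\subseteq V_j$ consist of the ends of the $\lceil dm\rceil$ lightest edges from $v$ to $V_j$. Let $c(v,j)$ be the largest weight of these edges. Let $\alpha_v$ be the probability measure on the visible $j$ which is proportional to $|N_{G'}(v)\cap V_j|$, and put $\bar c(v):=\sum_j\alpha_v(j)c(v,j)$.

By (S1), the visible clusters contain $p\delta n\pm O(\rho n)$ neighbours of $v$ in $G'$. In particular $\alpha_v(j)=O(1/r)$. Also $|N_{G'}(v)\cap N_G(u)|\ge p(2\delta-1)n-\rho n$ for every $u$. Averaging over $u\in V_i$ and using~\eqref{eq:loss}, we get $\alpha_v(N_R(i))\ge(2\delta-1)/\delta-O(\rho)$. As $\delta\ge1-1/k+2\sigma$, this gives
\begin{equation}\label{eq:alpha}
\alpha_v([r]\setminus N_R(i))\le1/(k-1)-\sigma\qquad\text{for all }v\in V,\ i\in[r].
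\end{equation}

Let $U\subseteq V$ be any set with $|U\cap V_i|\le dm$ for all $i\in[r]$. For $ij\in E(R)$, at least $(pW_{ij}-4d)m^2\ge(1-\lambda)pW_{ij}m^2$ edges of $G'$ between $V_i\setminus U$ and $V_j\setminus U$ have weight at least $c_{ij}-\lambda$. Similarly, if $j$ is visible from $v$, then at least a $1-\lambda$ proportion of the edges from $v$ to $V_j$ end outside $U$ and have weight at least $c(v,j)$. Summing, we obtain
\begin{equation}\label{eq:budget}
\bar c\le(1+O(\lambda))\frac{2w(G'-U)}{p\delta n^2}+O(\lambda),\qquad\bar c(v)\le(1+O(\lambda))\frac{w(v,V\setminus U)}{p\delta n}.
\end{equation}

\step{Step 3. Embedding $H-B$ into $G^*$.}
Put $z:=\lceil\beta^2m\rceil$ and $B_i:=B\cap X_i$. At least $(\sigma r)^{k-1}$ ordered cliques end in $i$, so $|B_i|\ge4z$. By a random choice and a Chernoff bound, there are $z$-sets $Z_j\subseteq V_j$ with $|N^*(v,j)\cap Z_j|\ge dz/2$ whenever $j$ is visible from $v$. Let $Z$ be their union.

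Choose $B'_Q\subseteq B_Q$ of size $\lceil\theta n/r^k\rceil$ for each $Q$, and let $B'$ be the union of these sets. Call the neighbours of vertices in $B'$ \emph{special}. Each $i$ lies in at most $kr^{k-1}$ ordered cliques, so $X_i$ contains $O(\theta m)$ special vertices.

Take an ordering which shows that $H$ is $a$-arrangeable, and move $B$ to its end. Each vertex gains at most $a$ later neighbours, each of degree at most $2a$. So the new ordering shows that $H$ is $a_*$-arrangeable, where $a_*:=a+2a^2$. Put $d_*:=d^{a_*}$.

We embed $H-B$ in this order. At any time and for any $x\in V(H)$, let $C(x)$ be the set of vertices of $V_{f(x)}$, used or not, which are joined in $G^*$ to the images of all embedded $x'\in N^-(x)$. Let $\pi(x)\ge d_*$ be the product of the corresponding densities $d_{f(x')f(x)}$.

For $ij\in E(R)$ and $A\subseteq V_j$, call $u\in V_i$ \emph{typical for $A$} if $|N_{G^*}(u)\cap A|=d_{ij}|A|\pm\eps m$. Whatever the size of $A$, all but at most $2\eps m$ vertices of $V_i$ are typical for it. When $x$ is about to be embedded, call $u\in V_{f(x)}$ \emph{permitted} if
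\begin{enumerate}
\item[(P1)] $u$ is typical for $C(x')$ and for $C(x')\cap Z$, for all $x'\in N^+(x)$, and
\item[(P2)] for each $j\in f(N^+(x))$, the vertex $u$ is typical for $C(x')\cap C(x'')$ for all but at most a $\sqrt\eps$ proportion of the pairs $(x',x'')\in(N^+(x)\cap X_j)\times X_j$.
\end{enumerate}
By arrangeability and (F2), there are at most $2^{a_*}\eps^{-1/5}$ distinct sets $C(x')$ in (P1). By Markov's inequality, each $j$ in (P2) excludes at most $2\sqrt\eps m$ vertices. So all but at most $\eps^{1/4}m$ vertices of $V_{f(x)}$ are permitted.

The rule is as follows. If $x$ is not special and $C(x)\setminus Z$ contains at least $\theta m$ unused permitted vertices, choose $\phi(x)$ uniformly among them. Otherwise choose $\phi(x)$ uniformly among the unused permitted vertices of $C(x)\cap Z$. A vertex which is not special and falls under the second case is \emph{diverted}.

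As long as the process runs, (P1) ensures that
\begin{equation}\label{eq:cand}
|C(x)|=\pi(x)m\pm a_*\eps m,\qquad|C(x)\cap Z|=\pi(x)z\pm a_*\eps m.
\end{equation}
We claim that also, at all times and for all $j\in[r]$, $Y\subseteq X_j$ and $A\subseteq V_j$,
\begin{equation}\label{eq:disc}
\sum_{x\in Y}|C(x)\cap A|=\sum_{x\in Y}\pi(x)|A|\pm\eps^{1/5}m^2.
\end{equation}
By Definition~\ref{def:tame}(i), at most $\eta n|X_j|$ pairs $(x',x'')\in X_j^2$ have a common neighbour. By (P2), there are at most $2a_*\sqrt\eps|X_j|^2$ pairs for which a vertex of $N^-(x')\cup N^-(x'')$ received an image that was not typical for the current set $C(x')\cap C(x'')$. All other pairs satisfy $|C(x')\cap C(x'')|=\pi(x')\pi(x'')m\pm2a_*\eps m$. For them, by~\eqref{eq:cand}, the vectors $\one_{C(x')}-\pi(x')\one$ and $\one_{C(x'')}-\pi(x'')\one$ in $\mathbb R^{V_j}$ have inner product $O(\eps m)$. Hence $\|\sum_{x\in Y}(\one_{C(x)}-\pi(x)\one)\|_2^2=O(\sqrt\eps m^3)$, and \eqref{eq:disc} follows by the Cauchy--Schwarz inequality.

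Suppose that at some time the set $Y$ of diverted vertices in some $X_j$ reaches size $\theta m$. Let $A$ be the set of unused vertices of $V_j\setminus Z$. Then $|A|\ge m-z-|X_j\setminus B|\ge z$. Each $x\in Y$ has $|C(x)\cap A|\le2\theta m$, because $C(x)$ has not changed since $x$ was diverted. As $\pi(x)|A|\ge d_*z$, this contradicts~\eqref{eq:disc}. So only $O(\theta m)$ vertices of each $Z_j$ are ever used in this step. By~\eqref{eq:cand}, the second case of the rule always offers at least $d_*z/2\ge\theta m$ choices. In particular the process embeds all of $H-B$.

\step{Step 4. Each vertex of $G$ can host many vertices of $B'$.}
Say that $y\in B'$ \emph{fits} $v\in V$ if, for every $x\in N_H(y)$, the cluster $f(x)$ is visible from $v$ and $\phi(x)\in N^*(v,f(x))$. We claim that with positive probability the following holds for all $v$ and $Q$.
\begin{equation}\label{eq:fit}
\text{If $Q(1),\dots,Q(k-1)$ are visible from $v$, then at least $\theta^2n/r^k$ vertices of $B'_Q$ fit $v$.}
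\end{equation}
Fix such $v$ and $Q$, and let $y\in B'_Q$. For $x\in N_H(y)$ put $T(x):=N^*(v,f(x))\cap Z$. Let $\Gamma(y)$ consist of the neighbours of $y$ and their earlier neighbours. Thus $|\Gamma(y)|\le h:=2a(1+a_*)$. The step embedding $x\in\Gamma(y)$ is \emph{good for $y$} if
\begin{itemize}
\item $\phi(x)$ is typical for $C(x')\cap T(x')$ for all $x'\in N_H(y)\cap N^+(x)$, and
\item $\phi(x)\in T(x)$ in the case that $x\in N_H(y)$.
\end{itemize}
Suppose that all previous steps in $\Gamma(y)$ were good for $y$. The first condition excludes $O(\eps m)$ of at least $\theta m$ choices. If $x\in N_H(y)$, then $x$ is special, so it has at most $z$ choices. In this case $|C(x)\cap T(x)|\ge d_*dz/2-a_*\eps m$, and only $O(\theta m)$ vertices of this set are used or not permitted. So in either case the step is good with conditional probability at least $\tau:=dd_*/4$.

Define a martingale $M_y$ which starts at $1$. At each step in $\Gamma(y)$, set it to $0$ if the step is not good for $y$. Otherwise divide it by the conditional probability that the step is good. Then $0\le M_y\le\tau^{-h}$, and $y$ fits $v$ if the final value is positive.

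The step embedding $x$ changes $\sum_{y\in B'_Q}M_y$ by at most $\tau^{-h}n_x$, where $n_x:=|\{y\in B'_Q:x\in\Gamma(y)\}|$. We have $n_x\le\eta n/\log n$ by Definition~\ref{def:tame}(i), and $\sum_xn_x\le hn$. So $\sum_xn_x^2\le h\eta n^2/\log n$. As $\eta\ll1/M$, Azuma's inequality shows that the final sum is at least $|B'_Q|/2$ with probability at least $1-n^{-2}$. In that event at least $\tau^h|B'_Q|/2\ge\theta^2n/r^k$ vertices fit $v$. A union bound proves the claim. Fix an outcome satisfying~\eqref{eq:fit}.

If $y$ fits $v$, then we may map $y$ to $v$. The edges at $y$ then have total weight at most $\sum_{x\in N_H(y)}c(v,f(x))$, which we call the \emph{price} of $y$ at $v$. For every $v\in V$ we have the following.
\begin{enumerate}
\item[(A1)] At least $\theta^3n$ vertices of $B$ fit $v$ at price at most $(1+O(\lambda))\bar d\,\bar c(v)$.
\item[(A2)] For each $j\in[r]$, at least $\theta^3m$ vertices of $B_j$ fit $v$ at price $O(\bar c(v))$.
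\end{enumerate}
For (A1), use~\eqref{eq:alpha} to apply Lemma~\ref{lem:greedy}(i) to $\alpha_v$, with $t=k-1$, $\gamma=\lambda$ and $g=c(v,\cdot)$ (extended by $0$). Choosing coordinates in turn, we get $\Omega(\lambda^{k-1}r^k)$ ordered cliques $Q$ such that $Q(s)$ is visible and $c(v,Q(s))\le b_s$ for all $s<k$. The $b_s$ are non-decreasing, while for $y$ of type $Q$ the numbers $|N_H(y)\cap X_{Q(s)}|$ are non-increasing. By Chebyshev's sum inequality, the price of $y\in B'_Q$ is at most $d_H(y)\sum_sb_s/(k-1)\le(1+O(\lambda))\bar d\,\bar c(v)$. Now apply~\eqref{eq:fit}.

For (A2), put $Q(k):=j$. Choose $Q(1),\dots,Q(k-1)$ in turn among the visible $i$ with $c(v,i)\le2\bar c(v)/\sigma$, so as to form a clique. By~\eqref{eq:alpha} and Markov's inequality, the available choices have $\alpha_v$-measure at least $\sigma/2$ each time. This gives $\Omega(r^{k-1})$ cliques, and \eqref{eq:fit} applies again.

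\step{Step 5. Embedding $B$.}
Let $U_i$ be the set of unused $v\in V_i$ which lie in $C(y)$ for fewer than $d_*|B_i|/2$ vertices $y\in B_i$. By~\eqref{eq:disc}, $|U_i|\le\eps^{1/6}m$. Put $U:=V_0\cup\bigcup_iU_i$ and $\gamma:=\eps^{1/12}$. Then $|U|\le2\gamma^2n$, and \eqref{eq:budget} applies to $U$.

First, go through the vertices $v\in U$ and map to each a new vertex given by (A1), taking at most $\gamma m$ vertices from any $B_i$. This is possible because the sets $B_i$ which have reached their limit contain only $O(\gamma n)$ vertices in total.

Second, let $s_i$ be the number of unused vertices in $V_i$ minus the number of unembedded vertices in $B_i$. Then $\sum_is_i=0$, and $|s_i|\le2\gamma m$ by (F1). Whenever $s_i>0$, select the $s_i$ unused vertices of $V_i$ with the smallest values of $\bar c(v)$. Use (A2) to cover the selected vertices greedily, taking exactly $-s_j$ vertices from each $B_j$ with $s_j<0$. Each $V_i$ had at least $z$ unused vertices, and $\sum_v\bar c(v)=O(n)$ by~\eqref{eq:budget}. So the total price of this stage is $O(\gamma m/z)\sum_v\bar c(v)\le\lambda n$.

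Third, for each $i$ consider the bipartite graph between the unembedded $y\in B_i$ and the unused $v\in V_i$, in which $yv$ is an edge if $v\in C(y)$. Its sides have equal size. The first two stages removed $O(\gamma m)$ vertices from each side. So its minimum degree is at least $\theta m$: for $v$ because $v\notin U_i$, and for $y$ by~\eqref{eq:cand} and because only $O(\theta m)$ vertices of $Z_i$ are used. By~\eqref{eq:disc}, any two sets of size at least $\theta m$ on opposite sides are joined by an edge. These two properties imply Hall's condition. The resulting perfect matchings complete $\phi$.

Every edge $xy$ not accounted for in the first two stages is mapped into $G^*$, so its weight is at most $c_{f(x)f(y)}$. By (F4), (A1) and~\eqref{eq:budget},
\[w(\phi(H))\le(1+O(\lambda))\frac{\bar d}{p\delta n}\Big(w(G'-U)+\sum_{v\in U}w(v,V\setminus U)\Big)+O(\lambda n).\]
The expression in the large brackets is at most $w(G')=n^2$. Since $\bar d=2e(H)/n\ge1/2$ and $e(G)\le(\delta+\xi)n^2/2$, the lemma follows.
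\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:nonsep}}
Choose constants as in Section~\ref{sec:prelim}. For Theorem~\ref{thm:main} we assume that the members of $\cH$ are $(a,k,\eta^2)$-tame, which only renames a constant.

\step{Step 1. Merging small graphs.}
As in~\cite{CKKO}, we first combine graphs with few edges. While two members of $\cH$ each have fewer than $n/2$ non-isolated vertices, replace them by their disjoint union, adjusting the isolated vertices to keep $n$ vertices. For Theorem~\ref{thm:main} we only merge graphs with the same value of $\ell$. At most two graphs with fewer than $n/2$ non-isolated vertices remain. Add to each of them a matching on its isolated vertices, until it has at least $n/2$ non-isolated vertices.

We obtain graphs $H_1,\dots,H_t$ with $n/4\le e(H_i)\le an$ and $\sum_ie(H_i)\le(1-\nu)e(G)+n$. In particular $t=O(n)$. In the case of Theorem~\ref{thm:nonsep} they are as in (II). In the case of Theorem~\ref{thm:main} they are $(a,k,\eta)$-tame. Indeed, we may take $S=\emptyset$ in each constituent with at most $\eta n$ non-isolated vertices. There are at most $1/\eta$ other constituents, and each contributes at most $\eta^2n$ vertices to $N^\ell(S)$. The remaining conditions pass to disjoint unions.

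\step{Step 2. The packing process.}
Put $G_0:=G$, $p_0:=1$ and
\[q_i:=(1+\nu/2)\frac{e(H_i)}{p_{i-1}e(G)},\qquad p_i:=(1-q_i)p_{i-1}=p_{i-1}-(1+\nu/2)\frac{e(H_i)}{e(G)}.\]
Then $p_i\ge\nu/2$ for all $i\le t$. Hence $q_i\le h/n$ for some integer $h=O(1)$.

If $G_{i-1}$ is not a $p_{i-1}$-sample of $G$, we stop. Otherwise, Lemma~\ref{lem:main} shows that for each probability measure $w$ on $E(G_{i-1})$, some copy of $H_i$ in $G_{i-1}$ has weight at most $q_i$. By the minimax theorem, there is a random copy of $H_i$ which contains each edge of $G_{i-1}$ with probability at most $q_i$. Draw this copy and delete its edges.

Independently, choose $h$ classes uniformly at random from a fixed partition of $\binom V2$ into $n$ matchings. Delete each edge $e$ of $G_{i-1}$ in these classes with a probability depending on $e$. As $h/n\ge q_i$, we can set these probabilities so that every edge of $G_{i-1}$ is deleted with overall probability exactly $q_i$. Let $G_i$ be the remaining graph. If the process never stops, then it packs $H_1,\dots,H_t$ into $G$.

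\step{Step 3. Concentration.}
Let $F_i$ be the adjacency matrix of the graph deleted in round $i$. This graph has maximum degree at most $\Delta_*:=2\eta n/\log n$. With expectations conditional on the past, we have $\E F_i=q_iA_{G_{i-1}}$. So $Y_i:=A_{G_i}/p_i$, held constant after stopping, is a martingale with differences
\[X_i=(\E F_i-F_i)/p_i,\qquad\|X_i\|=O(\Delta_*).\]
Each vertex has expected degree at most $h$ in the deleted graph. So the nonnegative symmetric matrix $\E F_i^2$ has row sums at most $h\Delta_*$. As $0\preceq\E X_i^2\preceq\E F_i^2/p_i^2$, we get $\|\E X_i^2\|=O(\Delta_*)$.

Likewise, for $u,v\in V$, the variable $\one_{\{v\}}^TF_i\one_{N_G(u)}$ lies in $[0,\Delta_*]$ and has mean at most $h$. So the scalar martingale $\one_{\{v\}}^TY_i\one_{N_G(u)}$ has differences $O(\Delta_*)$ and conditional variances $O(\Delta_*)$.

By Theorem~\ref{thm:freedman}, each of these $n^2+1$ martingales ever deviates by $\zeta n$ from its initial value with probability at most $2n\exp(-\Omega(\zeta^2n/\Delta_*))\le n^{-3}$. Here we use $\eta\ll\zeta$. With positive probability none of them does. Then every $G_i$ is a $p_i$-sample, and the process never stops. \qed

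\subsection{Consequences}\label{sec:cons}
We first check that Theorem~\ref{thm:main} contains Theorem~\ref{thm:CKKO}. Let $H$ have maximum degree at most $\Delta$ and be $(k,\eta')$-chromatic and $\eta'$-separable, where $\eta'\ll\eta,1/\Delta,1/k$. Let $S'$ be a separator. Let $S_0$ be the small colour class, which we may assume has no isolated vertices. Then $|S_0|\le\min\{\eta'n,2\eta'e(H)\}$. As in~\cite{CKKO}, put $S:=(S'\cup N^{\ell+1}(S_0))\setminus N^\ell(S_0)$. Each component of $H-S$ lies in $N^\ell(S_0)$ or in a component of $H-S'$. So $H$ is $(\Delta^2,k,\eta)$-tame when $n$ is large.

\begin{proof}[Proof of Corollary~\ref{cor}]
Add isolated vertices so that each graph has $n$ vertices. Take $\eta$ from Theorem~\ref{thm:main}, applied with $\max\{a,t^8\}$ in place of $a$, and let $c\ll\eta,1/t,1/k$. In each case Definition~\ref{def:tame}(i) holds and we take $S_0=\emptyset$. It remains to find $S$.

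(i) Root each tree. Repeatedly move into $S$ a lowest vertex whose subtree has more than $\eta n$ vertices, and remove that subtree. This gives a separator with $|S|\le1/\eta$. While there is an edge inside $N^1(S)\setminus S$, add both its ends to $S$. Since $H$ has no cycles, each such step lowers the number of components of $H[S]$. So we end with $|S|\le3/\eta$ and $N^1(S)\setminus S$ independent. Finally $|N^2(S)|\le3n/\log n\le\eta n$, and we take $\ell=2$.

(ii) By~\cite{AST}, every $N$-vertex $K_t$-minor-free graph has a set of at most $t^{3/2}\sqrt N$ vertices whose removal leaves components of order at most $2N/3$. Iterating gives a suitable separator with $|S|\le C\sqrt n$, where $C=C(t,\eta)$. Then $|N^\ell(S)|\le2|S|(cn^{1/(2\ell)})^\ell\le\eta n$.

(iii) Let $b\le cn/\log n$ be the bandwidth. Let $S$ consist of at most $2/\eta$ evenly spaced intervals of length $b$ in a bandwidth ordering, so that the gaps have length at most $\eta n$. Then $|N^\ell(S)|\le2(2\ell+1)b/\eta\le\eta n$.
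\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
Let
\[A=\begin{pmatrix}-1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\qquad x=\frac15\begin{pmatrix}2\\1\\1\\1\end{pmatrix},\]
so that $Ax=\frac15\one$. Choose $h\ge1$ with $(4/5)^h<\alpha$, and put $\delta:=(1+5^{-h})/2$. Let $A^*$ and $x^*$ be the $h$th tensor powers of $A$ and $x$. Then $A^*$ is a symmetric $\pm1$ matrix of order $4^h$, $x^*$ is a probability vector, and $A^*x^*=5^{-h}\one$. So in every row of $A^*$, the entries $+1$ have total $x^*$-weight $\delta$.

The graph $G$ has pairwise non-adjacent vertices $y_i$ for $i\in[4^h]$. Its other vertices are split into classes $V_i$ of size $x_i^*n\pm O(1)$. Join distinct vertices of $V_i$ and $V_j$ whenever $A^*_{ij}=1$, allowing $i=j$. Join $y_i$ to all of each class $V_j$ with $A^*_{ij}=-1$, and to a set $P_i$ of $\lfloor5^{-h}n\rfloor$ vertices in the other classes. All degrees are $\delta n\pm O(1)$.

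Let $T$ have a root with $\lfloor\sqrt n\rfloor$ children, among which the remaining vertices are shared as leaves as equally as possible. Every non-leaf has degree between $\sqrt n/2$ and $2\sqrt n$. So in any family of edge-disjoint copies of $T$, only $O(\sqrt n)$ copies have some $y_i$ as a non-leaf.

Consider any other copy. Its root lies in some $V_i$, and $y_i$ is a leaf. The parent of $y_i$ is adjacent both to $y_i$ and to the root, so it lies in $P_i$. Thus each of these copies uses an edge from some $y_i$ to $P_i$, and there are at most $(4/5)^hn$ such edges. The family therefore has at most $(4/5)^hn+O(\sqrt n)\le\alpha n$ members. \qed

\begin{thebibliography}{99}
\bibitem{ABHP} P.~Allen, J.~B\"ottcher, J.~Hladk\'y and D.~Piguet, Packing degenerate graphs, \emph{Adv. Math.} 354 (2019), 106739.
\bibitem{ABSS} P.~Allen, J.~B\"ottcher, J.~Skokan and B.~Sudakov, Breaking the Bollob\'as--Eldridge--Catlin barrier for bipartite graphs, arXiv:2607.17808.
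\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.
\bibitem{BKN} B.~Bollob\'as, A.~Kostochka and K.~Nakprasit, Packing $d$-degenerate graphs, \emph{J. Combin. Theory Ser. B} 98 (2008), 85--94.
\bibitem{BKTW} J.~B\"ottcher, Y.~Kohayakawa, A.~Taraz and A.~W\"urfl, An extension of the blow-up lemma to arrangeable graphs, \emph{SIAM J. Discrete Math.} 29 (2015), 962--1001.
\bibitem{BST} J.~B\"ottcher, M.~Schacht and A.~Taraz, Proof of the bandwidth conjecture of Bollob\'as and Koml\'os, \emph{Math. Ann.} 343 (2009), 175--205.
\bibitem{BTW} J.~B\"ottcher, A.~Taraz and A.~W\"urfl, Spanning embeddings of arrangeable graphs with sublinear bandwidth, \emph{Random Structures Algorithms} 48 (2016), 270--289.
\bibitem{CS} G.~Chen and R.~H.~Schelp, Graphs with linearly bounded Ramsey numbers, \emph{J. Combin. Theory Ser. B} 57 (1993), 138--149.
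\bibitem{CKO} D.~Christofides, D.~K\"uhn and D.~Osthus, Edge-disjoint Hamilton cycles in graphs, \emph{J. Combin. Theory Ser. B} 102 (2012), 1035--1060.
\bibitem{CKKO} P.~Condon, J.~Kim, D.~K\"uhn and D.~Osthus, A bandwidth theorem for approximate decompositions, \emph{Proc. Lond. Math. Soc.} 118 (2019), 1393--1449.
\bibitem{DP} M.~Delcourt and L.~Postle, A proof of Nash-Williams' conjecture, arXiv:2606.11178.
\bibitem{EJ} S.~Ehard and F.~Joos, A short proof of the blow-up lemma for approximate decompositions, \emph{Combinatorica} 42 (2022), 771--819.
\bibitem{HR} P.~E.~Haxell and V.~R\"odl, Integer and fractional packings in dense graphs, \emph{Combinatorica} 21 (2001), 13--38.
\bibitem{KKL} J.~Kim, Y.~Kim and H.~Liu, Tree decompositions of graphs without large bipartite holes, arXiv:1807.08423.
\bibitem{KKOT} J.~Kim, D.~K\"uhn, D.~Osthus and M.~Tyomkyn, A blow-up lemma for approximate decompositions, \emph{Trans. Amer. Math. Soc.} 371 (2019), 4655--4742.
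\bibitem{KSSblow} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Blow-up lemma, \emph{Combinatorica} 17 (1997), 109--123.
\bibitem{KSStrees} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Spanning trees in dense graphs, \emph{Combin. Probab. Comput.} 10 (2001), 397--416.
\bibitem{KS} J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, Bolyai Soc. Math. Stud. 2 (1996), 295--352.
\bibitem{LY} J.~Lin and H.~Yang, Packing sufficiently large graphs with one bounded maximum degree, arXiv:2612.05794.
\bibitem{M} R.~Montgomery, Fractional clique decompositions of dense graphs, \emph{Random Structures Algorithms} 54 (2019), 779--796.
\bibitem{RT} V.~R\"odl and R.~Thomas, Arrangeability and clique subdivisions, in \emph{The Mathematics of Paul Erd\H os II}, Springer (1997), 236--239.
\bibitem{SS} N.~Sauer and J.~Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.
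\bibitem{Tropp} J.~A.~Tropp, Freedman's inequality for matrix martingales, \emph{Electron. Commun. Probab.} 16 (2011), 262--270.
\end{thebibliography}

\end{document}
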